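\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Q}{\mathbf{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of sharp stability in HC]{A short proof of sharp stability in hypercontractivity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability; hypercontractivity; Hopf--Lax semigroup; Pr\'ekopa--Leindler inequality; mass transport.}

\begin{document}

\begin{abstract}
Balogh and Krist\'aly showed that the hypercontractivity estimate for the Hopf--Lax semigroup in $\R^n$ is stable in $L^1$, with the optimal exponent $1/2$ and with no concavity or symmetry assumption. The available proofs depend on the sharp stability of the Brunn--Minkowski inequality for non-convex sets. We give a short proof that uses no earlier stability result. Apart from standard real and convex analysis, it needs only the existence of the Brenier map. The Gaussian hypercontractivity estimate is covered by the same argument.
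\end{abstract}

\maketitle

\section{Introduction}

Once the extremizers of a functional inequality are known, one would like to bound the distance to them by a power of the deficit, and to find the best power. This note concerns that question for the hypercontractivity of the Hopf--Lax semigroup, where it was answered by Balogh and Krist\'aly \cite{BK}. Our aim is a direct proof of their theorem.

Let $p>1$ and $p'=\frac p{p-1}$. The \textit{Hopf--Lax semigroup} acts on $g:\R^n\to\R$ by
$$
\Q_tg(x)=\inf_{z\in\R^n}\left\{g(z)+\frac{|x-z|^{p'}}{p't^{p'-1}}\right\},\qquad t>0,\ x\in\R^n.
$$
For $0<\alpha<\beta$ and $t>0$ we put
\begin{equation}\label{parameters}
\lambda=\frac\alpha\beta,\qquad
\theta=\alpha\left(\frac{\beta-\alpha}{\beta t}\right)^{p'-1},\qquad
M=\int_{\R^n}e^{-\theta\frac{|x|^{p'}}{p'}}\dd x .
\end{equation}
Thus $M=\Gamma(\frac n{p'}+1)\,\omega_n\,(p'/\theta)^{n/p'}$, with $\omega_n$ the volume of the unit ball. Gentil's \textit{hypercontractivity estimate} \cite{Gentil} says that
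$$
\|e^{\Q_tg}\|_\beta^\alpha\leq \lambda^{n\lambda}M^{\lambda-1}\|e^g\|_\alpha^\alpha
\qquad\text{whenever } e^g\in L^\alpha(\R^n).
$$
The optimal constant $\lambda^{n\lambda}M^{\lambda-1}$ is the number denoted by $(\mathcal C_{p,t,\alpha,\beta})^\alpha$ in \cite{BK}. The corresponding \textit{deficit} is
\begin{equation}\label{deficit}
\delta^{\sf HC}_{p,t,\alpha,\beta}(g)=\lambda^{n\lambda}M^{\lambda-1}\frac{\|e^g\|_\alpha^\alpha}{\|e^{\Q_tg}\|_\beta^\alpha}-1\geq0 .
\end{equation}
The result to be proved is \cite[Theorem 1.1]{BK}, in the following form.

\begin{theorem}\label{main}
For $n\geq1$, $p>1$ and $0<\alpha<\beta$ there is $C=C(n,p,\alpha/\beta)>0$ for which the following holds. Let $t>0$, and let $g:\R^n\to\R$ satisfy $e^g\in L^\alpha(\R^n)$ and $\delta:=\delta^{\sf HC}_{p,t,\alpha,\beta}(g)<\infty$. Then, for some $x_0\in\R^n$,
\begin{equation}\label{stab}
\int_{\R^n}\Big|e^{-\theta\frac{|x-x_0|^{p'}}{p'}}-a^{-\frac\alpha\beta}e^{\alpha g(x)}\Big|\dd x
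\leq C\,\theta^{-\frac n{p'}}\big(\delta^{\frac12}+\delta\big),
\end{equation}
where
\begin{equation}\label{def-a}
a=\int_{\R^n}e^{\beta\Q_tg(x)}\dd x\Big/\int_{\R^n}e^{-\theta(\frac\beta\alpha)^{p'}\frac{|x|^{p'}}{p'}}\dd x .
\end{equation}
For every choice of $n,p,\alpha,\beta,t$, the exponent $\frac12$ cannot be increased and the term $\delta$ cannot be omitted.
\end{theorem}

\begin{remark}\rm
The condition $\delta<\infty$ only says that $a>0$, so that \eqref{stab} makes sense. On any bounded range of deficits, \eqref{stab} is the bound $C(n,p,\alpha,\beta,t)\,\delta^{1/2}$ of \cite{BK}. That bound is printed there with no restriction on $\delta$, but it must be read for bounded $\delta$. Indeed, the two functions compared in \eqref{stab} have integrals $M$ and $(1+\delta)M$, and $\delta$ can be arbitrarily large; see Section \ref{sec-HC}. If the second function is divided by $1+\delta$, the distance is at most $2M$, and \eqref{stab} gives a bound $C\theta^{-n/p'}\delta^{1/2}$ for all $\delta$.
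\end{remark}

Hypercontractivity is a case of the \textit{Pr\'ekopa--Leindler inequality}, as observed by Bobkov, Gentil and Ledoux \cite{BGL} and Gentil \cite{Gentil}. The latter inequality gives $\int w\geq(\int u)^\lambda(\int v)^{1-\lambda}$ for nonnegative integrable functions satisfying
\begin{equation}\label{PL}
w(\lambda x+(1-\lambda)y)\geq u(x)^\lambda v(y)^{1-\lambda}\qquad\text{for all }x,y\in\R^n .
\end{equation}
Balogh and Krist\'aly deduce their theorem from the sharp Pr\'ekopa--Leindler stability of Figalli, van Hintum and Tiba \cite{FvHT-PL}, whose long proof builds on the sharp Brunn--Minkowski stability of the same authors \cite{FvHT-BM}. Machado and Ramos \cite{MR} recently found a simpler route to the Pr\'ekopa--Leindler result. They match level sets by transporting their heights, apply sharp Brunn--Minkowski stability to a family of sets in $\R^{n+3}$, and then reconcile the resulting translations. In the case relevant here, their input is the theorem of Barchiesi and Julin \cite{BJ}.

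Our proof does without Brunn--Minkowski or isoperimetric stability, and without level sets. It starts from the transport proof of the Pr\'ekopa--Leindler inequality, due to McCann \cite{McCann-thesis} and Barthe \cite{Barthe}, written in Minty's parametrization of a monotone graph \cite{Minty,AA}. We keep the remainder in the arithmetic-geometric mean inequality and combine it with a Poincar\'e inequality. This scheme is that of Figalli, Maggi and Pratelli \cite{FMP1,FMP2}; for functional inequalities see Fathi, Indrei and Ledoux \cite{FIL} and Cordero-Erausquin \cite{CE}.

The obstacle is that the remainder is integrated against the unknown function $w$, which need not satisfy any uniform Poincar\'e inequality. The new point is how to replace $w$ by a fixed weight. In our case $v(y)=e^{-|y|^{p'}}$ up to scaling. Using \eqref{PL} for pairs $(x,y)$ that are \textit{not} matched by the transport, we show that $w$ can be much smaller than $v$ at a point $z$ only if the transport is far from a translation at $\kappa z$, where $\kappa<1$ is fixed. For large $|z|$ the fixed weight is far smaller at $z$ than at $\kappa z$, so the contribution of such points can be absorbed.

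Section \ref{sec-prelim} contains two standard tools, with proofs. The argument just outlined is carried out in Section \ref{sec-PL}, and Theorem \ref{main} is deduced in Section \ref{sec-HC}. Section \ref{sec-Gauss} treats the Gaussian case, and Section \ref{sec-final} comments on the scope of the method.

\section{Preliminaries: Mass transport and a Poincar\'e inequality}\label{sec-prelim}

Integrals without a domain are over $\R^n$, and $\|A\|$ is the operator norm of a matrix $A$. We use two classical theorems.
\begin{itemize}
\item \textit{The Brenier--McCann theorem} \cite{Brenier,McCann}. If $u,v\geq0$ have the same finite positive integral, then the gradient of some convex function $\varphi:\R^n\to\R\cup\{+\infty\}$ is defined $v\dd y$-a.e.\ and pushes $v\dd y$ forward to $u\dd x$.
\item \textit{The area formula} \cite[Chapter 3]{EG}. A Lipschitz map $X:\R^n\to\R^n$ is differentiable a.e., and for every Borel set $K$ and Borel function $f\geq0$,
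$$\int_Kf(X)\,|\det DX|=\int f(x)\,\#\big(K\cap X^{-1}(x)\big)\dd x.$$
\end{itemize}

The first tool parametrizes the transported pairs $(x,y)$ by $z=\lambda x+(1-\lambda)y$. The resulting maps are Lipschitz on all of $\R^n$, however irregular $u$ may be.

\begin{proposition}\label{prop-transport}
Let $\lambda\in(0,1)$, and let $u\geq0$ and $v>0$ be Borel functions with $\int u=\int v<\infty$. There are Lipschitz maps $X,Y:\R^n\to\R^n$ such that
\begin{itemize}
\item[(i)] $\lambda X(z)+(1-\lambda)Y(z)=z$ for all $z$;
\item[(ii)] a.e., $DX$ and $DY$ are symmetric, $0\leq DX\leq\frac1\lambda I$ and $0\leq DY\leq\frac1{1-\lambda}I$;
\item[(iii)] $\rho:=v(Y)\det DY$ equals $u(X)\det DX$ a.e., and $Y$ pushes $\rho\dd z$ forward to $v\dd y$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\varphi$ from the Brenier--McCann theorem. Since $v>0$, it is finite a.e., hence everywhere. The function $\Phi=\lambda\varphi+\frac{1-\lambda}2|\cdot|^2$ is $(1-\lambda)$-strongly convex, so its Legendre transform has a $\frac1{1-\lambda}$-Lipschitz gradient $Y:=\nabla\Phi^*$ on $\R^n$. Define $X$ by (i). Then (ii) holds for $DY$, and therefore for $DX$.

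Let $\nu$ be the image of $v\dd y$ under $\nabla\Phi$. For a.e.\ $y$ we have $Y(\nabla\Phi(y))=y$ and $X(\nabla\Phi(y))=\nabla\varphi(y)$. Hence $Y$ and $X$ push $\nu$ forward to $v\dd y$ and $u\dd x$, respectively. For every $z$ we have $z\in\partial\Phi(Y(z))$. This means that $X(z)\in\partial\varphi(Y(z))$, or equivalently $Y(z)\in\partial\varphi^*(X(z))$. A convex function has at most one subgradient at a.e.\ point of $\R^n$. So, by (i), a.e.\ point has at most one preimage under $X$, and likewise under $Y$. For compact $K$, the area formula now gives
$$
\int_Ku(X)\det DX=\int_{X(K)}u=\nu\big(X^{-1}(X(K))\big)=\nu(K).
$$
The last equality holds because $X$ maps $X^{-1}(X(K))\setminus K$ into a Lebesgue null set. In the same way $\int_Kv(Y)\det DY=\nu(K)$. Both functions in (iii) are thus densities of $\nu$.
\end{proof}

The second tool is a weak form of the $L^1$-Poincar\'e inequality for log-concave measures, for which see Bobkov \cite{Bobkov}. We can afford to lose a factor $1+|z|$, and then the usual integration along segments suffices.

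\begin{proposition}\label{prop-Poincare}
Let $q>1$ and $\psi(z)=e^{-\frac34|z|^q}$. If $h:\R^n\to\R^n$ is Lipschitz and $m=\int h\psi/\int\psi$, then
$$
\int|h-m|\,\psi\leq C(n,q)\int(1+|z|)\,\|Dh(z)\|\,\psi(z)\dd z .
$$
\end{proposition}

\begin{proof}
Write $z=sx+(1-s)y$. By the symmetry between $x$ and $y$,
\begin{align*}
\int\psi\cdot\int|h-m|\,\psi&\leq\iint|h(x)-h(y)|\,\psi(x)\psi(y)\dd x\dd y\\
&\leq2\int_{1/2}^1\iint\|Dh(z)\|\,|x-y|\,\psi(x)\psi(y)\dd x\dd y\dd s .
\end{align*}
For $s\geq\frac12$ we have $|x-y|=|z-y|/s\leq2(1+|z|)(1+|y|)$. Since $\psi$ is log-concave and at most $1$, also
$\psi(x)\psi(y)\leq\psi(z)\psi(x)^{1-s}\psi(y)^s\leq\psi(z)\psi(y)^{1/2}$.
Change variables from $x$ to $z$, which costs a factor $s^{-n}\leq2^n$, and integrate in $y$.
\end{proof}

\section{Stability in the Pr\'ekopa--Leindler inequality for a fixed profile}\label{sec-PL}

The next statement is the only case of Pr\'ekopa--Leindler stability that we need.

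\begin{theorem}\label{thm-PL}
Let $n\geq1$, $q>1$, $\lambda\in(0,1)$, and $v(y)=e^{-b|y|^q}$ with $b>0$. Let $u,w:\R^n\to[0,\infty)$ be integrable, with $u$ Borel. Suppose that \eqref{PL} holds, that $\int u=\int v$, and that $\int w=(1+\varepsilon)\int v$ with $\varepsilon\geq0$. Then, for some $x_0\in\R^n$,
$$
\int|w(z)-v(z-x_0)|\dd z\leq C(n,q,\lambda)\,(\sqrt\varepsilon+\varepsilon)\int v .
$$
\end{theorem}

\begin{proof}
After a common dilation of the three functions, $b=1$. The left side never exceeds $(2+\varepsilon)\int v$, so we may assume $\varepsilon\leq1$. Positive constants $c,C$ depend only on $n,q,\lambda$. Take $X,Y,\rho$ from Proposition \ref{prop-transport}, let $\psi=v^{3/4}$, and put
$$E(z)=\|DY(z)-I\|.$$
Note that $E\leq C$.

\medskip
\textbf{Step 1:} \textit{the deficit controls $E$ with weight $w$.}
If $s_i\in[0,\frac1{1-\lambda}]$ are the eigenvalues of $DY$, those of $DX$ are $r(s_i)$, where $\lambda r(s)+(1-\lambda)s=1$. By the arithmetic-geometric mean inequality, $r(s)^\lambda s^{1-\lambda}$ attains its maximum $1$ on this compact interval only at $s=1$. Its second derivative there is $-\frac{1-\lambda}\lambda<0$. Hence $r(s)^\lambda s^{1-\lambda}\leq1-c(s-1)^2$. Taking the weighted geometric mean of the two expressions for $\rho$ and using \eqref{PL}, we get
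$$
\rho=u(X)^\lambda v(Y)^{1-\lambda}\prod_{i=1}^nr(s_i)^\lambda s_i^{1-\lambda}\leq w\,(1-cE^2)\quad\text{a.e.}
$$
Since $\int\rho=\int v$, it follows that
\begin{equation}\label{energy}
\rho\leq w\ \text{ a.e.}\qquad\text{and}\qquad\int E^2w\leq C\varepsilon .
\end{equation}

\medskip
\textbf{Step 2:} \textit{two lower bounds for $w$.}
Apply \eqref{PL} with $x=X(\zeta)$ and $y=Y(\zeta)+\frac{z-\zeta}{1-\lambda}$. As $u(X)\geq\lambda^n\rho$ a.e., this gives
\begin{equation}\label{key}
w(z)\geq c\,\rho(\zeta)^\lambda\,v\Big(Y(\zeta)+\frac{z-\zeta}{1-\lambda}\Big)^{1-\lambda}
\qquad\text{for a.e.\ $\zeta$ and all $z$.}
\end{equation}

We first choose the origin. If $\rho\leq\sigma$ a.e.\ for a number $\sigma>0$, then \eqref{key} with $\zeta=z$ yields
$$
2\int v\geq\int w\geq c\,\sigma^{\lambda-1}\int v(Y)^{1-\lambda}\rho=c\,\sigma^{\lambda-1}\int v^{2-\lambda},
$$
which bounds $\sigma$ from below. So $\rho\geq c$ on a set of positive measure. Pick a point $\zeta_0$ of this set at which \eqref{key} and the a.e.\ inequality $v(Y)\geq(1-\lambda)^n\rho$ hold. Then $|Y(\zeta_0)|\leq C$. Replace $w,\rho,Y$ by $w(\cdot+\zeta_0)$, $\rho(\cdot+\zeta_0)$, $Y(\cdot+\zeta_0)$. This preserves \eqref{energy}, \eqref{key} and the identity $\rho=v(Y)\det DY$, and $u$ and $X$ are not used again. Now $\rho(0)\geq c$ and $|Y(0)|\leq C$. Thus \eqref{key} with $\zeta=0$ shows that, for every $R>0$,
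\begin{equation}\label{local}
w(z)\geq c_R\qquad\text{if }|z|\leq R .
\end{equation}
Only constants carrying the subscript $R$ are allowed to depend on $R$.

Next put
$$
m=\frac{\int(Y(z)-z)\,\psi(z)\dd z}{\int\psi},\qquad F(z)=E(z)+|Y(z)-z-m| .
$$
Since $|Y(z)|\leq C(1+|z|)$, we have $|m|\leq C$ and $\int F\psi<\infty$. Fix $\kappa\in(0,1)$ so close to $1$ that $k:=\kappa+\frac{1-\kappa}{1-\lambda}$ satisfies $k^q<\frac54$. Suppose that $F(\kappa z)\leq\frac12$. Then $\det DY(\kappa z)\geq2^{-n}$ and $|Y(\kappa z)|\leq\kappa|z|+C$, so that
$$
\rho(\kappa z)\geq2^{-n}e^{-(k|z|+C)^q}\qquad\text{and}\qquad\Big|Y(\kappa z)+\frac{z-\kappa z}{1-\lambda}\Big|\leq k|z|+C .
$$
Hence \eqref{key} with $\zeta=\kappa z$ gives
\begin{equation}\label{tail}
w(z)\geq c\,e^{-(k|z|+C)^q}\geq c\,v(z)^{5/4}\qquad\text{for a.e.\ $z$ with }F(\kappa z)\leq\tfrac12 .
\end{equation}

\medskip
\textbf{Step 3:} \textit{absorption.}
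Proposition \ref{prop-Poincare}, applied to $h(z)=Y(z)-z$, shows that
\begin{equation}\label{J}
J:=\int F\psi\leq C\int(1+|z|)\,E\,\psi\dd z .
\end{equation}
We split the last integral according to the set
$$S=\{z:\ |z|>R,\ F(\kappa z)>\tfrac12\}.$$
Almost everywhere outside $S$ we have $w\geq c_Rv^{5/4}$, by \eqref{local} and \eqref{tail}, and therefore $\psi^2/w\leq C_Rv^{1/4}$. By the Cauchy--Schwarz inequality and \eqref{energy},
$$
\int_{\R^n\setminus S}(1+|z|)\,E\,\psi\dd z
\leq C_R\Big(\int E^2w\Big)^{\frac12}\Big(\int(1+|z|)^2v^{1/4}\dd z\Big)^{\frac12}\leq C_R\sqrt\varepsilon .
$$
On $S$ we have $E(z)\leq C\leq2C\,F(\kappa z)$ and $(1+|z|)\psi(z)\leq\eta(R)\,\psi(\kappa z)$, where
$$
\eta(R)=\sup_{s\geq R}\,(1+s)\,e^{-\frac34(1-\kappa^q)s^q}\longrightarrow0\quad\text{as }R\to\infty .
$$
Consequently,
$$
\int_S(1+|z|)\,E\,\psi\dd z\leq C\eta(R)\int F(\kappa z)\,\psi(\kappa z)\dd z=C\eta(R)\,\kappa^{-n}J .
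$$
Thus \eqref{J} becomes $J\leq C_R\sqrt\varepsilon+C\eta(R)J$. Choose $R=R(n,q,\lambda)$ with $C\eta(R)\leq\frac12$. Since $J$ is finite, we obtain $J\leq C\sqrt\varepsilon$.

\medskip
\textbf{Step 4:} \textit{conclusion.}
As $|m|\leq C$, we have $v+|\nabla v|\leq C\psi(z)$ on the closed unit ball centered at $z+m$. If $F(z)\leq1$, then $Y(z)$ lies in this ball and $|1-\det DY(z)|\leq CE(z)$, so
$$
v(z+m)-\rho(z)=v(z+m)-v(Y(z))+v(Y(z))\big(1-\det DY(z)\big)\leq CF(z)\psi(z).
$$
If $F(z)>1$, the same bound follows from $v(z+m)\leq C\psi(z)$. Since $w\geq\rho$ a.e., we arrive at
$$
\int|w-v(\cdot+m)|=\varepsilon\int v+2\int\big(v(\cdot+m)-w\big)_+\leq\varepsilon\int v+CJ\leq C\sqrt\varepsilon .
$$
In the original coordinates this is the assertion, with $x_0=\zeta_0-m$.
\end{proof}

\section{From PL to HC: proof of Theorem \ref{main}}\label{sec-HC}

We keep the notation \eqref{parameters}, and write $q=p'$ and $V(y)=\theta|y|^q/q$.

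\medskip
\textbf{Step 1:} \textit{the estimate \eqref{stab}.}
The reduction is that of \cite{BK}, up to a dilation. Substituting $z=\lambda x+(1-\lambda)y$ in the definition of $\Q_tg(\lambda x)$, we find
\begin{equation}\label{inf}
\alpha\,\Q_tg(\lambda x)=\inf_{y\in\R^n}\big\{\alpha\,g(\lambda x+(1-\lambda)y)+(1-\lambda)V(y)\big\}.
\end{equation}
Since $\alpha=\lambda\beta$, condition \eqref{PL} holds for
$$
u(x)=a^{-1}e^{\beta\Q_tg(\lambda x)},\qquad v=e^{-V},\qquad w=a^{-\lambda}e^{\alpha g}.
$$
The function $u$ is Borel, because $\Q_tg$ is an infimum of continuous functions. Definition \eqref{def-a} reads $\int e^{\beta\Q_tg}=a\lambda^nM$. Hence $\int u=M=\int v$, and \eqref{deficit} becomes
$$
1+\delta=\lambda^{n\lambda}M^{\lambda-1}\frac{\int e^{\alpha g}}{(a\lambda^nM)^\lambda}=\frac1M\int w .
$$
Theorem \ref{thm-PL} with $\varepsilon=\delta$ now gives \eqref{stab}, because $M\theta^{n/p'}$ depends only on $n$ and $p$.

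\medskip
\textbf{Step 2:} \textit{optimality of the right side.}
As in \cite{BK}, we test with multiples of an extremizer. For $s\geq1$ let $r=\lambda s+1-\lambda$, and define $g_s$ by
$$\alpha g_s(z)=-rV(z/r)=-r^{1-q}V(z).$$
By convexity of $V$,
$$
rV\Big(\frac{\lambda x+(1-\lambda)y}r\Big)\leq\lambda sV(x/s)+(1-\lambda)V(y),
$$
with equality for $y=x/s$. So \eqref{inf} gives $\beta\,\Q_tg_s(\lambda x)=-s^{1-q}V(x)$. Since $\int e^{-bV}=b^{-n/q}M$ for $b>0$, the quantities of Step 1 attached to $g_s$ are
$$
a_s=s^{n/p},\qquad w_s=s^{-\lambda n/p}e^{-r^{1-q}V},\qquad
\delta_s=\Big(\frac{\lambda s+1-\lambda}{s^\lambda}\Big)^{n/p}-1 .
$$

As $s\to1$ we have $\delta_s=O((s-1)^2)$. On the other hand,
$$\partial_sw_s\big|_{s=1}=-\lambda(q-1)\Big(\frac nq-V\Big)v$$
is negative on the ball $B=\{V<n/q\}$. Since $w_s$ is radially decreasing and $w_1=v$, for every $x_0$ we get
$$
\int|v(\cdot-x_0)-w_s|\geq\int_{x_0+B}\big(v(\cdot-x_0)-w_s\big)\geq\int_B(v-w_s)\geq c_0(s-1)
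$$
when $s$ is close to $1$. Neither $c_0>0$ nor the range of $s$ depends on $x_0$. This rules out every exponent larger than $\frac12$.

Finally, $\delta_s\to\infty$ as $s\to\infty$, while the left side of \eqref{stab} is at least $\int w_s-\int v=M\delta_s$. So the linear term is needed. \hfill$\square$

\section{Stability in Gaussian HC}\label{sec-Gauss}

Let $p=2$, and let $\mu$ be the standard Gaussian measure on $\R^n$. For $\alpha,t>0$ and $g:\R^n\to\R$ with $e^g\in L^\alpha(\R^n,\mathrm d\mu)$, we now put
$$
\lambda=\frac\alpha{\alpha+t},\qquad a=\int e^{(\alpha+t)\Q_tg}\dd\mu,\qquad
\delta^{\sf GHC}_{\alpha,t}(g)=a^{-\lambda}\int e^{\alpha g}\dd\mu-1 .
$$
The Gaussian hypercontractivity estimate of \cite{BGL} says that this deficit is nonnegative. Theorem \ref{thm-PL} also yields \cite[Theorem 5.1]{BK}, with the same proviso about large deficits.

\begin{theorem}
If $\delta:=\delta^{\sf GHC}_{\alpha,t}(g)<\infty$, then for some $x_0\in\R^n$,
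$$
\int\Big|e^{\langle x,x_0\rangle-\frac{|x_0|^2}2}-a^{-\lambda}e^{\alpha g(x)}\Big|\dd\mu(x)\leq C(n,\lambda)\big(\delta^{\frac12}+\delta\big).
$$
The exponent $\frac12$ cannot be increased.
\end{theorem}

\begin{proof}
Let $V=|\cdot|^2/2$. For $z=\lambda x+(1-\lambda)y$ we have
$$\frac{\alpha}{2t}|x-z|^2=\frac{\lambda(1-\lambda)}2|x-y|^2=\lambda V(x)+(1-\lambda)V(y)-V(z).$$
The counterpart of \eqref{inf} is therefore
$$
\alpha\,\Q_tg(x)-\lambda V(x)=\inf_{y\in\R^n}\big\{(\alpha g-V)(\lambda x+(1-\lambda)y)+(1-\lambda)V(y)\big\}.
$$
So Theorem \ref{thm-PL} applies, with $q=2$ and $\varepsilon=\delta$, to
$$u=a^{-1}e^{(\alpha+t)\Q_tg-V},\qquad v=e^{-V},\qquad w=a^{-\lambda}e^{\alpha g-V},$$
and gives the estimate. The choice $\alpha g-V=-V/r$, with $r=\lambda s+1-\lambda$, reproduces the functions $w_s$ and the deficits $\delta_s$ of Section \ref{sec-HC}. This proves the optimality of $\frac12$.
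\end{proof}

\section{Final comments}\label{sec-final}

\subsection{The role of the profile}
The proof exploits the explicit form of $v$, most importantly in \eqref{tail}: a bounded shift and a dilation close to the identity cost only a small power of $v$. This fails for compactly supported functions. The argument therefore does not replace \cite{FvHT-PL,MR} for the general Pr\'ekopa--Leindler inequality.

\subsection{The limit $\beta\to\alpha$}
Our constant degenerates as $\lambda=\alpha/\beta\to1$, as does the Lipschitz bound for $Y$. Theorem \ref{main} allows this, but the passage to logarithmic Sobolev inequalities does not, and \cite[Theorems 1.2 and 1.3]{BK} are not reproved here. The optimal dependence on $\lambda$ when $v$ is log-concave is obtained in \cite[Theorem 1.9]{FvHT-PL} and \cite[Theorem 1.1]{MR}. We do not know whether an absorption argument as short as the one above can reach it.

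\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$. \textit{Math. Z.} 230 (1999), 259--316.

\bibitem{BK} Z. M. Balogh and A. Krist\'aly, Sharp stability in hypercontractivity estimates and logarithmic Sobolev inequalities. \textit{Preprint}, arXiv:2508.21552, 2025.

\bibitem{BJ} M. Barchiesi and V. Julin, Robustness of the Gaussian concentration inequality and the Brunn--Minkowski inequality. \textit{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 80.

\bibitem{Barthe} F. Barthe, On a reverse form of the Brascamp--Lieb inequality. \textit{Invent. Math.} 134 (1998), 335--361.

\bibitem{Bobkov} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures. \textit{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{BGL} S. G. Bobkov, I. Gentil, and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations. \textit{J. Math. Pures Appl.} 80 (2001), 669--696.

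\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions. \textit{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{CE} D. Cordero-Erausquin, Transport inequalities for log-concave measures, quantitative forms, and applications. \textit{Canad. J. Math.} 69 (2017), 481--501.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \textit{Measure Theory and Fine Properties of Functions}. CRC Press, Boca Raton, 1992.

\bibitem{FIL} M. Fathi, E. Indrei, and M. Ledoux, Quantitative logarithmic Sobolev inequalities and stability estimates. \textit{Discrete Contin. Dyn. Syst.} 36 (2016), 6835--6853.

\bibitem{FvHT-BM} A. Figalli, P. van Hintum, and M. Tiba, Sharp quantitative stability of the Brunn--Minkowski inequality. \textit{Preprint}, arXiv:2310.20643, 2023.

\bibitem{FvHT-PL} A. Figalli, P. van Hintum, and M. Tiba, Sharp quantitative stability for the Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities. \textit{Preprint}, arXiv:2501.04656, 2025; second version, October 2026.

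\bibitem{FMP1} A. Figalli, F. Maggi, and A. Pratelli, A refined Brunn--Minkowski inequality for convex sets. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2511--2519.

\bibitem{FMP2} A. Figalli, F. Maggi, and A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities. \textit{Invent. Math.} 182 (2010), 167--211.

\bibitem{Gentil} I. Gentil, The general optimal $L^p$-Euclidean logarithmic Sobolev inequality by Hamilton--Jacobi equations. \textit{J. Funct. Anal.} 202 (2003), 591--599.

\bibitem{MR} J. M. Machado and J. P. G. Ramos, A height transportation approach to the quantitative Pr\'ekopa--Leindler inequality. \textit{Preprint}, arXiv:2611.03295, 2026.

\bibitem{McCann-thesis} R. J. McCann, \textit{A Convexity Theory for Interacting Gases and Equilibrium Crystals}. Ph.D. thesis, Princeton University, 1994.

\bibitem{McCann} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps. \textit{Duke Math. J.} 80 (1995), 309--323.

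\bibitem{Minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space. \textit{Duke Math. J.} 29 (1962), 341--346.

\end{thebibliography}
\end{document}
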